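\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\WO}{\mathcal W_\Omega}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Extremals and models for $\rho$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dritschel, McCullough and Woerdeman determined the extremals and the Agler
boundary of the class $C_\rho$ of Sz.-Nagy and Foias for $\rho\le2$. We settle
the remaining case $\rho>2$. The extremals are characterized for every
$\rho>0$, and the boundary is shown to be the whole class whenever $\rho\neq1$.
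We obtain in fact a two-sided result: for $\rho\ne1$, every $\rho$-contraction
is a direct summand of a norm limit of $\rho$-contractions having only trivial
power dilations in $C_\rho$. Hence the universal operator algebra of a
$\rho$-contraction has exactly one $C^*$-cover. The results on the boundary and
on $C^*$-covers are also proved for the operators with numerical range in any
given planar convex body.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Hilbert spaces are complex, $B(H)$ is the algebra of bounded operators on $H$,
and $\D$, $\T$ are the open unit disc and its boundary. We write $r(T)$ for the
spectral radius and $W(T)$ for the numerical range of $T$. Fix $\rho>0$.
Following Sz.-Nagy and Foias \cite{SzNF}, we call $T\in B(H)$ a
\emph{$\rho$-contraction}, and write $T\in C_\rho$, when
\[
T^n=\rho P_HU^n|H\qquad(n\ge1)
\]
for some unitary $U$ on a larger space. One recovers the contractions for
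$\rho=1$, and the operators with $W(T)\subseteq\overline\D$ for $\rho=2$. We say
that $T$ is \emph{strict} if $T=sT_0$ with $T_0\in C_\rho$ and $0<s<1$.

Membership in $C_\rho$ can be read from the $\rho$-kernel
\[
K_z(T)=(I-\bar zT)^{-1}+(I-zT^*)^{-1}+(\rho-2)I\qquad(z\in\D).
\]
Indeed, $T\in C_\rho$ exactly when $r(T)\le1$ and $K_z(T)\ge0$ on $\D$
(see \cite{SzNF,CaF}). Throughout the paper we put
\[
a=\rho-1,\qquad b=\rho-2,\qquad\text{so that}\quad a^2-\rho b=1,
\]
and, for $|z|\le1$,
\[
Q_z(T)=\rho I-a(\bar zT+zT^*)+b|z|^2TT^*.
\]
When $r(T)\le1$, we have
\begin{equation}\label{KQ}
(I-\bar zT)K_z(T)(I-zT^*)=Q_z(T)\qquad(z\in\D).
\end{equation}

In the model theory of Agler \cite{Ag}, a \emph{family} $\F$ is a bounded class
of operators which is stable under direct sums, restrictions to invariant
subspaces, and unital $*$-representations of the generated $C^*$-algebras.
A \emph{model} for $\F$ is a subclass which is stable under direct sums,
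restrictions to reducing subspaces and unital $*$-representations, and which
contains an extension of each member of $\F$. There is a smallest model, the
\emph{boundary} of $\F$. It contains the \emph{extremals}, that is, those
$T\in\F$ for which
\[
\begin{pmatrix}T&X\\0&Y\end{pmatrix}\in\F\quad\Longrightarrow\quad X=0.
\]
Each $C_\rho$ is a family, and it is also stable under adjoints.

For $\rho=1$, both the extremals and the boundary consist of the coisometries.
The extremals of $C_2$ were studied by Dritschel and Woerdeman \cite{DW},
building on the structure theorem of Ando \cite{An}. Dritschel, McCullough and
Woerdeman \cite{DMW} then characterized the extremals of $C_\rho$ for
$0<\rho\le2$, and proved that the boundary is all of $C_\rho$ when
$\rho\in(0,1)\cup(1,2]$. In that range the class is convex and stable under
compressions. Both properties are lost for $\rho>2$: the operator
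\[
N_\rho=\begin{pmatrix}0&\rho I\\0&0\end{pmatrix}
\]
belongs to $C_\rho$, while its real part has spectral radius $\rho/2$ and its
numerical range contains $\rho/2$. The functional calculus of $C_\rho$ is now
well understood for large $\rho$ (see \cite{OA} and the recent papers
\cite{HdV,PT}). To our knowledge, however, the following question has not been
answered since \cite{DMW}:

\medskip
\textit{For $\rho>2$, what are the extremals of $C_\rho$, and what is its
boundary?}
\medskip

It is natural to allow more than extensions. An operator $E$ on
$\mathcal K\supseteq H$ is a \emph{power dilation} of $T$ if $T^n=P_HE^n|H$ for
all $n\ge1$. By Sarason's lemma \cite{Sa}, this amounts to
\begin{equation}\label{sar}
E=\begin{pmatrix}*&B&*\\0&T&X\\0&0&*\end{pmatrix}
\quad\text{on }\mathcal K=\mathcal K_-\oplus H\oplus\mathcal K_+ .
\end{equation}
We call $T\in C_\rho$ \emph{maximal} if $T$ and $T^*$ are both extremal. If $T$
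is maximal and $E\in C_\rho$, then the two $2\times2$ diagonal corners of
\eqref{sar} are in $C_\rho$, so $B=0$, $X=0$, and $H$ reduces $E$. The link
between this property and the $C^*$-envelope is due to Muhly and Solel
\cite{MS} and to Dritschel and McCullough \cite{DM}.

We answer the question in Section~\ref{s2}, with proofs that do not use the
results of \cite{DMW}. The extremals are described in Theorem~\ref{ext}. The
central step is Theorem~\ref{main}: for $\rho\neq1$, every strict
$\rho$-contraction $T$ has an explicit maximal extension on $H^3$ which is as
close as we wish to $T\oplus N_\rho$. Theorem~\ref{conv} is a counterpart for
numerical ranges in a convex body. It follows that none of these families has
a proper model (Corollary~\ref{bdry}), and that their universal operator
algebras have a single $C^*$-cover (Corollary~\ref{cover}). As far as we know,
Theorem~\ref{main} and Corollary~\ref{cover} are new even for $\rho\le2$. They
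contrast with the cases of contractions and of the quantum annulus \cite{MP},
where every operator has a power dilation satisfying a nontrivial algebraic
identity. Section~\ref{s3} contains examples.

We shall use the operator Fej\'er--Riesz theorem in the following form.

\begin{theorem}[Rosenblum \cite{Ro}; see also \cite{DR}]\label{FR}
Let $L_0,L_1\in B(H)$ be such that $L(z)=L_0+zL_1+\bar zL_1^*\ge0$ on $\T$.
Then there are $V_0,V_1\in B(H)$ with
$L(z)=(V_0+zV_1)^*(V_0+zV_1)$ on $\T$. If $L(z)\ge\delta I$ on $\T$ for some
$\delta>0$, they can be chosen so that $V_0+zV_1$ is invertible for $|z|\le1$.
\end{theorem}

\section{Main results}\label{s2}

\subsection{Extremals and the $\rho$-kernel}

For $v\in H$, let $vv^*$ be the operator $x\mapsto\langle x,v\rangle v$. For
$\rho\le2$, criteria of the kind given below are found in \cite{DW,DMW}. For
$\rho=2$, the matrix in (iii) is that of Ando \cite{An}.

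\begin{theorem}\label{ext}
Let $\rho>0$ and let $T\in B(H)$ be a $\rho$-contraction. The following are
equivalent:
\begin{enumerate}
\item[(i)] $T$ is extremal in $C_\rho$.
\item[(ii)] If $vv^*\le Q_z(T)$ for all $z\in\T$, then $v=0$.
\item[(iii)] There is exactly one $Z\in B(H)$ such that
\[
L(Z)=\begin{pmatrix}Z&-aT\\-aT^*&\rho I+bTT^*-Z\end{pmatrix}\ge0.
\]
\item[(iv)] Whenever $V_0,V_1\in B(H,\mathcal K)$ satisfy
$Q_z(T)=(V_0+\bar zV_1)^*(V_0+\bar zV_1)$ on $\T$, their ranges have the same
closure.
\end{enumerate}
\end{theorem}

The proof relies on a known criterion (compare \cite{Da}), whose short proof we
include.

\begin{lemma}\label{crit}
An operator $T$ is in $C_\rho$ if and only if $r(T)\le1$ and $Q_z(T)\ge0$ for
all $z\in\T$.
\end{lemma}

\begin{proof}
By \eqref{KQ}, we only have to pass from positivity on $\T$ to positivity on
$\D$. If $\rho\le2$, then $b\le0$, and for $0\le t\le1$ and $z\in\T$,
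\[
Q_{tz}(T)=tQ_z(T)+(1-t)(\rho I-btTT^*)\ge0.
\]
If $\rho>2$, then $\rho I-a\bar zT$ is invertible for $|z|\le1$, and
\[
\rho Q_z(T)=(\rho I-a\bar zT)(\rho I-a\bar zT)^*-|z|^2TT^*.
\]
Thus $Q_z(T)\ge0$ means that $\|\bar z(\rho I-a\bar zT)^{-1}T\|\le1$, and the
maximum principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
(ii)$\Rightarrow$(i). Let
$E=\left(\begin{smallmatrix}T&X\\0&Y\end{smallmatrix}\right)\in C_\rho$. The
diagonal entries of $K_z(E)$ are $K_z(T)$ and $K_z(Y)$, and its upper right
entry is $\bar z(I-\bar zT)^{-1}X(I-\bar zY)^{-1}$. Apply the Cauchy--Schwarz
inequality for $K_z(E)$ to the vectors $((I-zT^*)x,0)$ and $(0,(I-\bar zY)y)$.
By \eqref{KQ},
\[
|z|^2|\langle Xy,x\rangle|^2\le
\langle Q_z(T)x,x\rangle\,\langle Q_{\bar z}(Y^*)y,y\rangle\qquad(z\in\D).
\]
This extends to $\T$ by continuity, and the last factor is bounded in $z$. So a
small nonzero multiple of $Xy$ satisfies the hypothesis of (ii), and $Xy=0$.

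(i)$\Rightarrow$(ii). Let $vv^*\le Q_z(T)$ on $\T$, and put
$E=\left(\begin{smallmatrix}T&\sqrt\rho\,v\\0&0\end{smallmatrix}\right)$ on
$H\oplus\mathbb C$. The lower right entry of $Q_z(E)$ is $\rho$, and its Schur
complement is
\[
Q_z(T)+(\rho b-a^2)vv^*=Q_z(T)-vv^*\ge0.
\]
By Lemma~\ref{crit}, $E\in C_\rho$. Hence $v=0$.

For the other implications, observe that a factorization as in (iv) means
\begin{equation}\label{coef}
V_0^*V_0+V_1^*V_1=\rho I+bTT^*,\qquad V_0^*V_1=-aT.
\end{equation}
In that case $L(V_0^*V_0)=(V_0\ V_1)^*(V_0\ V_1)\ge0$. By Theorem~\ref{FR},
an operator $Z$ as in (iii) therefore always exists.

Suppose that (ii) fails for some $v\ne0$, and write
$Q_z(T)-vv^*=(V_0+\bar zV_1)^*(V_0+\bar zV_1)$. The operators
$x\mapsto(V_0x,\langle x,v\rangle)$ and $x\mapsto(V_1x,0)$ satisfy
\eqref{coef}, and their ranges have different closures. So do the operators
$x\mapsto(V_0x,0)$ and $x\mapsto(V_1x,\langle x,v\rangle)$. Thus (iv) fails.
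Moreover, $Z=V_0^*V_0+vv^*$ and $Z=V_0^*V_0$ both give $L(Z)\ge0$, so (iii)
fails.

Suppose that (iv) fails. Then there is a unit vector $f$ such that exactly one
of $V_0^*f$, $V_1^*f$ is nonzero. Call this vector $v$. We have
$|\langle x,v\rangle|=|\langle(V_0+\bar zV_1)x,f\rangle|$, whence
$vv^*\le Q_z(T)$ on $\T$, and (ii) fails.

Finally, suppose that $L(Z_1)\ge0$, $L(Z_2)\ge0$ and $v=(Z_1-Z_2)h\ne0$. For
$z\in\T$ and $u=(x,\bar zx)$, we have
$\langle L(Z_j)u,u\rangle=\langle Q_z(T)x,x\rangle$ and
\[
\langle x,v\rangle=\langle L(Z_1)u,(h,0)\rangle-\langle L(Z_2)u,(h,0)\rangle.
\]
The Cauchy--Schwarz inequality gives
$|\langle x,v\rangle|^2\le M\langle Q_z(T)x,x\rangle$, with $M$ independent of
$x$ and $z$. So (ii) fails.
\end{proof}

\begin{corollary}\label{null}
Let $T\in C_\rho$. If the spaces $\ker Q_z(T)$, $z\in\T$, span a dense subspace
of $H$, then $T$ is extremal.
\end{corollary}

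\begin{proof}
A vector $v$ as in (ii) is orthogonal to all these spaces.
\end{proof}

\subsection{Maximal extensions close to a direct sum}

\begin{theorem}\label{main}
Let $\rho\ne1$, let $T\in B(H)$ be a strict $\rho$-contraction, and let
$\varepsilon>0$. There is a maximal $\rho$-contraction of the form
\begin{equation}\label{E}
E=\begin{pmatrix}T&X_1&X_2\\0&0&\beta I\\0&0&0\end{pmatrix}\in B(H^3)
\end{equation}
such that $\|E-T\oplus N_\rho\|<\varepsilon$.
\end{theorem}

The entries $X_1$ and $X_2$ will come from a Riccati equation. The iteration
used to solve it is classical \cite{AMT}. What matters here is the additional
lower bound for $P-bTT^*$, which is not automatic when $\rho>2$.

\begin{lemma}\label{ric}
Let $T$ be a strict $\rho$-contraction. There is $\delta>0$ such that, for
every real $\alpha$ with $|\alpha-a|\le\delta/(2\rho)$, some $P\in B(H)$
satisfies
\[
P+\alpha^2T^*P^{-1}T=\rho I+bTT^*,\qquad P\ge\delta I,\qquad
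P-bTT^*\ge\delta I.
\]
\end{lemma}

\begin{proof}
Write $T=sT_0$ with $T_0\in C_\rho$ and $0<s<1$. Let $J_n$ be the upper
triangular nilpotent Jordan block of size $n+1$, where $n\ge1$. Tensoring
dilations shows that $S_0=T_0\otimes J_n\in C_\rho$. Now $K_s(S_0)$ is $\rho$
times a compression of the Poisson kernel of a unitary, and
$\|S_0^k\|\le\rho$ for $k\ge1$. Hence
\[
K_s(S_0)\ge\rho\,\frac{1-s}{1+s}\,I,\qquad
\|(I-sS_0)^{-1}\|\le1+\frac{\rho s}{1-s}.
\]
By \eqref{KQ}, $Q_s(S_0)\ge2\delta I$ for some $\delta>0$ independent of $n$.
With $S=sS_0=T\otimes J_n$ and $\alpha$ as in the statement, it follows that
\[
M_n=\rho I-\alpha(S+S^*)+bSS^*\ge\delta I.
\]

The matrix $M_n$ is block tridiagonal. It has $-\alpha T$ above the diagonal
and $-\alpha T^*$ below it. Its first $n$ diagonal entries equal
$P_0=\rho I+bTT^*$, and the last one is $P_0-bTT^*$. Gaussian elimination
produces the pivots $P_0,\dots,P_{n-1}$ and $P_n-bTT^*$, where
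\[
P_{k+1}=P_0-\alpha^2T^*P_k^{-1}T.
\]
Schur complements and compressions of an operator $\ge\delta I$ are again
$\ge\delta I$. As $n$ is arbitrary, we get $P_k\ge\delta I$ and
$P_k-bTT^*\ge\delta I$ for all $k\ge1$. Since $P_1\le P_0$, the sequence
$(P_k)$ decreases by induction. It converges strongly to some $P$, the inverses
converge strongly to $P^{-1}$, and $P$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\beta<\rho$, put
\[
\Delta=\rho^2-\beta^2,\qquad c=\rho+b\beta^2.
\]
Then $\rho c=a^2\beta^2+\Delta>0$. Let $\alpha$ have the sign of $a$ and
satisfy $\alpha^2=\rho c/\beta^2$. As $\beta\to\rho$, we have $\Delta\to0$,
$\alpha\to a$ and $c\to\rho a^2\ne0$. For $\beta$ close to $\rho$, take $P$
from Lemma~\ref{ric} and define $E$ by \eqref{E}, with
\[
X_1=\Big(\frac{\Delta}{c}P\Big)^{1/2},\qquad
X_2=-\frac{\Delta}{\beta}\,T^*X_1^{-1}.
\]
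Since $\delta I\le P\le\rho I+bTT^*$, both operators have norm
$O(\sqrt\Delta)$. Hence $E\to T\oplus N_\rho$ as $\beta\to\rho$. The Riccati
equation gives
\begin{equation}\label{X}
cX_1^2+\rho X_2X_2^*=\Delta(\rho I+bTT^*),\qquad \beta X_1X_2^*=-\Delta T.
\end{equation}

\smallskip
\emph{Step 1: $E\in C_\rho$.} Put $X=(X_1\ X_2)$,
$Y=\left(\begin{smallmatrix}0&\beta I\\0&0\end{smallmatrix}\right)$ and
$B_z=azI-bY$. For $z\in\T$,
\[
Q_z(E)=\begin{pmatrix}Q_z(T)+bXX^*&-XB_z^*\\-B_zX^*&Q_z(Y)\end{pmatrix},
\qquad
Q_z(Y)=\begin{pmatrix}c&-a\beta\bar z\\-a\beta z&\rho\end{pmatrix}.
\]
The last matrix has determinant $\Delta$ and is positive definite. Using
$a^2-\rho b=1$, we compute
\[
Q_z(Y)^{-1}B_z=\frac1\Delta
\begin{pmatrix}a\rho z&\beta\\a^2\beta z^2&a\rho z\end{pmatrix},\qquad
B_z^*Q_z(Y)^{-1}B_z-bI=\frac1\Delta
\begin{pmatrix}c&a\beta\bar z\\a\beta z&\rho\end{pmatrix}.
\]
The Schur complement of $Q_z(Y)$ in $Q_z(E)$ is therefore
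\[
Q_z(T)-\frac1\Delta\big(cX_1^2+\rho X_2X_2^*
+a\beta\bar zX_1X_2^*+a\beta zX_2X_1\big),
\]
which vanishes by \eqref{X}. Thus $Q_z(E)\ge0$. As $r(E)=r(T)<1$,
Lemma~\ref{crit} gives $E\in C_\rho$.

\smallskip
\emph{Step 2: $E$ is extremal.} We pass from null vectors on $\T$ to their
Fourier coefficients, a device used in \cite[Section 3]{CBB} for computing
Harnack parts. By Step~1, $Q_z(E)$ annihilates the range of
\[
\xi(z)=\begin{pmatrix}I\\Q_z(Y)^{-1}B_zX^*\end{pmatrix}
=\xi_0+z\xi_1+z^2\xi_2,
\]
where
\[
\xi_0=\begin{pmatrix}I\\-X_1^{-1}T\\0\end{pmatrix},\qquad
\xi_1=\frac{a\rho}{\Delta}\begin{pmatrix}0\\X_1\\X_2^*\end{pmatrix},\qquad
\xi_2=\frac{a^2\beta}{\Delta}\begin{pmatrix}0\\0\\X_1\end{pmatrix}.
\]
If $v$ is orthogonal to all the spaces $\ker Q_z(E)$, then $\xi_j^*v=0$ for
$j=0,1,2$. This system is triangular with invertible diagonal, because
$a\ne0$. So $v=0$, and Corollary~\ref{null} applies.

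\smallskip
\emph{Step 3: $E^*$ is extremal.} For $z\in\T$, let $G=aI-bzE^*$. Then
\[
G^*G=I+bQ_z(E),\qquad GG^*=I+bQ_{\bar z}(E^*).
\]
If $b\ne0$, this gives $Q_{\bar z}(E^*)G=GQ_z(E)$, and the same identity is
obvious if $b=0$. Hence $Q_{\bar z}(E^*)$ annihilates the range of $G\xi(z)$.
Since $E^*\xi_2=0$, we have $G\xi(z)=a\xi_0+z\eta_1+z^2\eta_2$, with
\[
\eta_1=a\xi_1-bE^*\xi_0=\begin{pmatrix}-bT^*\\ \frac c\Delta X_1\\ *\end{pmatrix},
\qquad
\eta_2=a\xi_2-bE^*\xi_1=\frac{a\beta}{\Delta}\begin{pmatrix}0\\0\\X_1\end{pmatrix}.
\]
Here we used $a^2\rho-b\Delta=c$. Let $v=(v_0,v_1,v_2)$ be orthogonal to all
the spaces $\ker Q_z(E^*)$, and put $u=X_1^{-1}v_1$. From $\eta_2^*v=0$ we get
$v_2=0$, and from $\xi_0^*v=0$ we get $v_0=T^*u$. Then
\[
0=\eta_1^*v=-bTT^*u+\frac c\Delta X_1^2u=(P-bTT^*)u.
\]
By Lemma~\ref{ric}, $u=0$. So $v=0$, and $E^*$ is extremal by
Corollary~\ref{null}.
\end{proof}

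\begin{corollary}\label{typ}
Let $\rho\ne1$, and let $H$ be separable and infinite dimensional. In the
strong$^*$ topology, the maximal operators form a dense $G_\delta$ subset of
$C_\rho\cap B(H)$.
\end{corollary}

\begin{proof}
Let $n_T(h)$ be the infimum of $\sum_j\langle Q_{z_j}(T)x_j,x_j\rangle^{1/2}$
over all finite decompositions $h=\sum_jx_j$ and all $z_j\in\T$. This is a
continuous seminorm on $H$, and $|\langle\cdot,v\rangle|\le n_T$ exactly when
$vv^*\le Q_z(T)$ on $\T$. By Theorem~\ref{ext} and the Hahn--Banach theorem,
$T$ is extremal if and only if $n_T$ vanishes on a fixed countable dense set.
Each map $T\mapsto n_T(h)$ is upper semicontinuous, and $T\mapsto T^*$ is a
homeomorphism. So the maximal operators form a $G_\delta$ set.

Given $T\in C_\rho$ and finitely many vectors, choose a unitary $V:H\to H^3$
with $Vx=(x,0,0)$ for these vectors and for their images under $T$ and $T^*$.
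On the given vectors, $V^*(T\oplus N_\rho)V$ and its adjoint agree with $T$ and
$T^*$. By Theorem~\ref{main} applied to $sT$ with $s\to1$, this operator is a
norm limit of maximal ones.
\end{proof}

\subsection{Numerical ranges and power dilations}

Let $\Omega\subset\mathbb C$ be a \emph{convex body}, that is, a compact convex
set with nonempty interior. The class $\WO$ of all operators with
$W(T)\subseteq\Omega$ is a family, and $\mathcal W_{\overline\D}=C_2$. The next
result is a substitute for Theorem~\ref{main}. No smoothness of
$\partial\Omega$ is needed.

\begin{theorem}\label{conv}
Let $T\in B(H)$ have $\overline{W(T)}$ in the interior of $\Omega$, and let
$\varepsilon>0$. Then $T$ has an extension $T'\in\WO$ on $H^3$ such that every
power dilation $E\in\WO$ of $T'$ satisfies
\begin{equation}\label{near}
\|(E-T)|H\|\le\varepsilon,\qquad\|(E^*-T^*)|H\|\le\varepsilon.
\end{equation}
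\end{theorem}

We first fix coordinates. Let $\phi(\zeta)=\phi_0+\sigma\zeta+\tau\bar\zeta$,
with $|\sigma|>|\tau|$, map the ellipse of largest area in $\Omega$ onto
$\overline\D$. The formula $\phi(S)=\phi_0I+\sigma S+\tau S^*$ defines a
bijection on operators, and $W(\phi(S))=\phi(W(S))$. Let
\[
\Pi=\{w:\re(\bar w\zeta)\le1\text{ for all }\zeta\in\phi(\Omega)\}
\subseteq\overline\D,\qquad\Sigma=\Pi\cap\T.
\]
By John's theorem \cite[Theorem 3.1]{Ba}, $\Sigma$ has at least three points.
Put $\nu(w)=(\sigma\bar w+\bar\tau w)/2$ and
\[
\ell_w(S)=I-\re(\bar w\phi(S))=(1-\re(\bar w\phi_0))I-2\re(\nu(w)S).
\]
Then $S\in\WO$ if and only if $\ell_w(S)\ge0$ for all $w\in\Pi$. For the
operator $T$ of the theorem, $\ell_w(T)\ge\delta I$ on $\Pi$ for some
$\delta>0$.

\begin{lemma}\label{data}
There are $A(w)=A_0+wA_1$ with $A_0,A_1\in B(H)$, a finite positive measure
$\mu$ on $\Sigma$, and a bounded Borel function $\gamma$, with the following
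properties:
\begin{enumerate}
\item[(i)] $\int\gamma\,d\mu=\int w\gamma\,d\mu=0$.
\item[(ii)] $\Gamma=\int\gamma(w)\nu(w)\ell_w(T)^{-1}A(w)\,d\mu(w)$ is
invertible.
\item[(iii)] Put $F(w)=|\nu(w)|^2A(w)^*\ell_w(T)^{-1}A(w)$. For each
$\kappa>0$ there is a selfadjoint operator trigonometric polynomial $D$ of
degree at most $2$ such that $D-F\ge\kappa I$ on $\Sigma$ and
$D-F\le2\kappa I$ on the support of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\Sigma=\T$. By Theorem~\ref{FR}, applied to
$z\mapsto\ell_{\bar z}(T)$, we can write $\ell_w(T)=A(w)A(w)^*$ on $\T$ with
$A(w)$ invertible for $|w|\le1$. Then $F=|\nu|^2I$, and $D=F+\kappa I$ gives
(iii). Let $\mu$ be normalized arc length and $\gamma(w)=w$, so that (i) holds.
The operator $\Lambda=(A_0^*)^{-1}A_1^*$ has $r(\Lambda)<1$, and
\[
\Gamma=\frac12\int(\sigma+\bar\tau w^2)(I+\bar w\Lambda)^{-1}(A_0^*)^{-1}d\mu
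=\frac12(\sigma I+\bar\tau\Lambda^2)(A_0^*)^{-1}.
\]
This is invertible, since $|\sigma|>|\tau|$.

Assume now that $\Sigma\ne\T$. Let $w_1,w_2$ be the endpoints of a component of
$\T\setminus\Sigma$, and let $w_3$ be a third point of $\Sigma$. Take for $\mu$
the counting measure on these three points, and put
\[
A(w)=(w-w_3)I,\qquad\gamma(w_j)=\prod_{i\ne j}(w_j-w_i)^{-1}.
\]
Then (i) holds, and
\[
(w_1-w_2)\Gamma=\nu(w_1)\ell_{w_1}(T)^{-1}+\nu(-w_2)\ell_{w_2}(T)^{-1}.
\]
The points $w_1$ and $-w_2$ are not antipodal, and $\nu$ is a real linear
bijection. So $\nu(w_1)$ and $\nu(-w_2)$ lie in a common open half-plane whose
boundary passes through $0$. A nonzero multiple of $\Gamma$ thus has positive
invertible real part, which gives (ii).

Let $\lambda$ be a real affine function which vanishes at $w_1,w_2$ and is
positive on the rest of $\Sigma$. On $\T$, the function
$g(w)=|w-w_3|^2\lambda(w)$ is a trigonometric polynomial of degree at most $2$.
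It vanishes at $w_1,w_2,w_3$ and is positive elsewhere on $\Sigma$. Let $D_0$
be the selfadjoint trigonometric polynomial of degree at most $1$ which agrees
with $F$ at the three points. Near these points $D_0-F\ge-\kappa I$, and on the
remainder of $\Sigma$ the function $g$ has a positive lower bound. Hence
$D=D_0+(2\kappa+mg)I$ satisfies (iii) for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Fix $\kappa>0$ and take $D$ from Lemma~\ref{data}. For $w\in\T$, define
$k_w:H\to H^2$ by $k_wy=(y,wy)$. If $R=(R_{ij})\in B(H^2)$, then
\[
k_w^*\re(\bar wR)k_w=\re\big(R_{12}+\bar w(R_{11}+R_{22})+\bar w^2R_{21}\big).
\]
We choose $R$ so that this equals $D(w)$. For $t>0$, put
\[
T'=\begin{pmatrix}T&tA\\0&Y\end{pmatrix},\qquad A=(A_0\ A_1),\qquad
Y=\phi^{-1}(N_2-t^2R).
\]

We claim that $T'\in\WO$ for small $t$. The Schur complement of $\ell_w(T)$ in
$\ell_w(T')$ is $L_w+t^2G_w$, where
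\[
L_w=\begin{pmatrix}I&-\bar wI\\-wI&I\end{pmatrix}\ge0,\qquad
G_w=\re(\bar wR)-|\nu(w)|^2A^*\ell_w(T)^{-1}A.
\]
If $w\in\Pi\setminus\Sigma$, then $L_w$ is invertible. If $w\in\Sigma$, then
$L_w/2$ is a projection whose kernel is the range of $k_w$, and
$k_w^*G_wk_w=D(w)-F(w)\ge\kappa I$. In both cases $L_w+t_0^2G_w$ is positive
and invertible for some $t_0>0$. This persists in a neighbourhood of $w$ in
$\Pi$, and there $L_w+t^2G_w\ge0$ for all $t\le t_0$ by convexity. The claim
follows from the compactness of $\Pi$.

Let $E\in\WO$ be a power dilation of $T'$. Write it as in \eqref{sar}, with
$T'$ in the middle. For $w\in\Sigma$ and $u\in H^3$, the components of
$\ell_w(E)u$ in $\mathcal K_-$ and $\mathcal K_+$ are $-\nu(w)Bu$ and
$-\overline{\nu(w)}X^*u$. Since $\ell_w(E)\ge0$, we have
$\|\ell_w(E)u\|^2\le\|\ell_w(E)\|\langle\ell_w(T')u,u\rangle$. Therefore
\begin{equation}\label{BX}
\max(\|Bu\|,\|X^*u\|)\le M\langle\ell_w(T')u,u\rangle^{1/2},
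\end{equation}
where $M$ depends only on $\Omega$.

Given $h\in H$, let $y=\Gamma^{-1}h$ and
\[
u(w)=\gamma(w)\big(\nu(w)\ell_w(T)^{-1}A(w)y,\ t^{-1}k_wy\big).
\]
By (i) and (ii) of Lemma~\ref{data}, $\int u\,d\mu=(h,0,0)$. By (iii), on the
support of $\mu$,
\[
\langle\ell_w(T')u(w),u(w)\rangle=|\gamma(w)|^2\langle(D(w)-F(w))y,y\rangle
\le2\kappa|\gamma(w)|^2\|y\|^2.
\]
Integrating \eqref{BX}, we see that $B|H$ and $X^*|H$ have norm at most
$M'\sqrt\kappa$, where $M'=\sqrt2M\|\Gamma^{-1}\|\int|\gamma|\,d\mu$ does not
depend on $\kappa$, $t$ or $E$. Hence
\[
\|(E-T)|H\|\le M'\sqrt\kappa,\qquad
\|(E^*-T^*)|H\|\le M'\sqrt\kappa+t\|A\|.
\]
It remains to choose first $\kappa$ and then $t$ small enough.
\end{proof}

\subsection{Boundaries and $C^*$-covers}

In this subsection, $\F$ denotes either $C_\rho$ with $\rho\ne1$, or $\WO$ for
a convex body $\Omega$.

\begin{theorem}\label{norm}
Let $\G\subseteq\F$ contain a power dilation of every member of $\F$. Then
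\[
\|p(T,T^*)\|\le\sup_{E\in\G}\|p(E,E^*)\|
\]
for every $T\in\F$ and every polynomial $p$ in two noncommuting variables.
\end{theorem}

\begin{proof}
By norm approximation, we may assume that $T$ satisfies the hypothesis of
Theorem~\ref{main} or of Theorem~\ref{conv}. In either case, given
$\varepsilon>0$, there is an extension $T'\in\F$ of $T$ all of whose power
dilations in $\F$ satisfy \eqref{near}. In the first case this holds because
the extension \eqref{E} is maximal. Choose such a dilation $E$ in $\G$. By
induction on the length of a word,
\[
\|p(E,E^*)|H-p(T,T^*)\|\le C\varepsilon,
\]
where $C$ depends only on $p$ and $\F$. Let $\varepsilon\to0$.
\end{proof}

Together with Theorem~\ref{ext}, the next corollary answers the question of the
introduction.

\begin{corollary}\label{bdry}
The boundary of $\F$ is $\F$ itself. In particular, the boundary of $C_\rho$ is
all of $C_\rho$ for every $\rho>2$.
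\end{corollary}

\begin{proof}
Let $\G$ be a model for $\F$. A suitable countable direct sum $E\in\G$ attains
the supremum in Theorem~\ref{norm} for all $p$ with coefficients in
$\mathbb Q(i)$, and hence for all $p$. For each $T\in\F$, the map
$p(E,E^*)\mapsto p(T,T^*)$ then extends to a unital $*$-representation of the
$C^*$-algebra generated by $E$. Thus $T\in\G$.
\end{proof}

In the same way, there is $U\in\F$ of which every member of $\F$ is the image
under a unital $*$-representation. Let $\mathcal A_\F$ be the closed unital
algebra generated by $U$. A \emph{$C^*$-cover} of $\mathcal A_\F$ is a unital
completely isometric homomorphism $j$ into a $C^*$-algebra $\mathcal B$ which
is generated by the range of $j$. The smallest cover is the $C^*$-envelope.

\begin{corollary}\label{cover}
For every $C^*$-cover $(\mathcal B,j)$ of $\mathcal A_\F$, the map $j$ extends
to a $*$-isomorphism of $C^*(I,U)$ onto $\mathcal B$. Thus the $C^*$-envelope
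of $\mathcal A_\F$ is also its maximal $C^*$-cover.
\end{corollary}

\begin{proof}
Put $u=j(U)$. The map $j$ preserves spectral radii. It also preserves the
condition $\re f\ge0$, which means that $\|e^{-tf}\|\le1$ for all $t>0$. Apply
this to $f=2(I-\bar zU)^{-1}+bI$ if $\F=C_\rho$, and to affine functions of $U$
if $\F=\WO$. We get $u\in\F$, and so $\|p(u,u^*)\|\le\|p(U,U^*)\|$ for all $p$.

For $T\in\F$, the map $f(u)\mapsto f(T)$, defined on polynomials in one
variable, is a unital completely contractive homomorphism. By Arveson's
dilation theorem \cite[Corollary 7.7]{Pa}, $T$ has a power dilation $\pi(u)$,
where $\pi$ is a unital $*$-representation of $\mathcal B$. Theorem~\ref{norm},
applied to the class of all the operators $\pi(u)$, gives
$\|p(U,U^*)\|\le\|p(u,u^*)\|$.
\end{proof}

\begin{remark}
The lattice of $C^*$-covers is studied in \cite{HR}. Non-selfadjoint algebras
with a single cover have been constructed by Humeniuk, Ramsey and Scherer, so
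we do not claim that their existence is new. The feature of the present
examples is that they are singly generated and close to the disc algebra.
Indeed, for $\rho>1$ the theorem of Okubo and Ando \cite{OA} gives
\[
\sup_\D\|f\|\le\|f(U)\|\le\rho\sup_\D\|f\|
\]
for all matrix polynomials $f$. Yet the $C^*$-envelope is $C(\T)$ for $\rho=1$,
while for every $\rho>1$ it has the universal $C^*$-algebra of a contraction as
a quotient.
\end{remark}

\section{Examples of nilpotent extremals}\label{s3}

The first example shows where the hypothesis $\rho\ne1$ enters.

\begin{example}
On $\mathbb C^2$ we have, for $z\in\T$,
\[
Q_z(N_\rho)=\rho\begin{pmatrix}a^2&-a\bar z\\-az&1\end{pmatrix},
\]
and the null space of this matrix is spanned by $(1,az)$. If $\rho\ne1$, these
vectors span $\mathbb C^2$, so $N_\rho$ is extremal. If $\rho=1$, they span a
line, and $N_1$ is not extremal.
\end{example}

\begin{example}
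Let $\rho\ne1$, $0<\beta<\rho$ and $\lambda>0$, and consider
\[
S=\begin{pmatrix}0&\lambda&0\\0&0&\beta\\0&0&0\end{pmatrix}.
\]
By the computation in Step~1 of the proof of Theorem~\ref{main}, the Schur
complement of the lower $2\times2$ corner of $Q_z(S)$ is
$\rho-c\lambda^2/\Delta$. Hence $S\in C_\rho$ if and only if
\[
\lambda^2+\beta^2+\frac{\rho-2}{\rho}\lambda^2\beta^2\le\rho^2.
\]
When the inequality is strict, $Q_z(S)$ is positive definite on $\T$, and $S$
is not extremal. In the case of equality, $S$ is the operator \eqref{E} for
$T=0$ and $P=\rho$, so it is maximal. Along this curve, $S$ tends to
$0\oplus N_\rho$ as $\beta\to\rho$, and the limit is not extremal. Thus the
extremals of $C_\rho$ do not form a closed set, already in dimension three.
\end{example}

\end{document}
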